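\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\title{Kotzig's conjecture for graphs of minimum degree\\ at least three and for subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fix an integer $k\geq 3$. Kotzig conjectured in 1974 that there is no finite graph in which every two vertices are joined by exactly one path of length $k$. Kostochka confirmed this for $k\leq 20$. In this paper, we prove the conjecture for every $k$ in two classes of graphs: those of minimum degree at least three, and those in which no two vertices of degree at least three are adjacent. In particular, there is no regular or $3$-connected counterexample. The conjecture for the remaining graphs is left open. We also prove, for graphs of minimum degree at least four, the conjecture of Wenger and West that there are no nontrivial uniquely $C_t$-saturated graphs with $t\geq 6$.
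\end{abstract}

\noindent
{\bf Keywords:} friendship theorem, Kotzig's conjecture, longest paths, uniquely saturated graphs

\noindent
{\bf AMS Subj.\ Class.\ (2020)}: 05C38, 05C35

\section{Introduction}

Let $G$ be a finite simple graph on at least two vertices. A \emph{$k$-path} is a path with $k$ edges. We say that $G$ is a \emph{$k$-friendship graph} if every two distinct vertices of $G$ are the ends of exactly one $k$-path. (These graphs are also called $P_k$-graphs.) The $1$-friendship graphs are the complete graphs. The case $k=2$ is the subject of the friendship theorem.

\begin{theorem}[Erd\H os, R\'enyi, S\'os, \cite{ERS}]
Every $2$-friendship graph consists of triangles that share one vertex and are otherwise disjoint.
\end{theorem}

In 1974, Kotzig conjectured that there are no further examples. The problem appears in the books of Bondy and Murty \cite{BM} and of Aigner and Ziegler \cite{AZ}. For its early history see the survey \cite{Bo1}.

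\begin{conj}[Kotzig]\label{kotzig}
For $k\geq 3$ there is no $k$-friendship graph.
\end{conj}

Kotzig settled the cases $k\leq 8$ (see \cite{Bo1,Kot}). Kostochka \cite{Kos} extended this range by giving upper and lower bounds on the length of a longest cycle in a counterexample.

\begin{theorem}[Kostochka, \cite{Kos}]\label{kostochka}
For $3\leq k\leq 20$ there is no $k$-friendship graph.
\end{theorem}

Xing and Hu \cite{XH} published a proof for all $k\geq 12$, but it was later found to be flawed, and the conjecture is regarded as open (see \cite{Bo2}).

Applying the definition to adjacent vertices shows that each edge of a $k$-friendship graph with $k\geq 2$ lies on exactly one cycle of length $k+1$. These cycles partition the edge set, so all degrees are even. We call a vertex of degree at least three a \emph{branch vertex}.

The aim of this paper is to prove Conjecture~\ref{kotzig}, with no restriction on $k$, at the two extremes of how branch vertices can be distributed. Our main result treats graphs in which every vertex is a branch vertex.

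\begin{theorem}\label{main}
For $k\geq 3$ there is no $k$-friendship graph of minimum degree at least three.
\end{theorem}

The cycle $C_{k+1}$ is not a $k$-friendship graph for $k\geq 3$, so the conjecture holds for all regular graphs. It also holds for all $3$-edge-connected graphs. We are not aware of an earlier proof of either statement for general $k$. Our second result applies, in particular, to any graph obtained by subdividing each edge of a multigraph at least once. The numbers of subdividing vertices may differ from edge to edge.

\begin{theorem}\label{subdivided}
For $k\geq 3$ there is no $k$-friendship graph whose branch vertices form an independent set.
\end{theorem}

We do not prove Conjecture~\ref{kotzig} in full. Graphs that have both a vertex of degree two and two adjacent branch vertices are not covered by our results.

Theorem~\ref{main} follows from a more general statement. Call $G$ a \emph{weak $k$-friendship graph} if it has at least $k+1$ vertices, every two non-adjacent vertices are joined by exactly one $k$-path, and every two adjacent vertices are joined by at most one $k$-path. Such a graph is connected and contains a $k$-path.

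\begin{theorem}\label{weak}
Let $k\geq 4$ and let $G$ be a weak $k$-friendship graph. Then every subgraph of $G$ that contains a $k$-path has minimum degree at most three.
\end{theorem}

In Section~\ref{cycle section} we establish some properties of long cycles. In Section~\ref{counting section} we prove Theorems~\ref{weak} and~\ref{main} by counting the edges at the ends of all longest paths in two ways. Theorem~\ref{subdivided} is proved in Section~\ref{subdivision section}. Both proofs use the path rotations of P\'osa \cite{Po} and Thomason \cite{Th}. Finally, in Section~\ref{saturation section} we apply Theorem~\ref{weak} to a conjecture of Wenger and West \cite{WW}.

\section{Long cycles in weak $k$-friendship graphs}\label{cycle section}

Throughout this section $k\geq 4$ and $G$ is a weak $k$-friendship graph. We write $|C|$ for the length of a cycle $C$, and we call $C$ \emph{long} if $|C|\geq k+1$. An \emph{arc} of $C$ is a path contained in $C$. A \emph{tail} of $C$ is a path, possibly of length zero, that has one end on $C$ and no other vertex on $C$.

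We begin with an observation of Kotzig (see \cite{Bo1}).

\begin{lemma}\label{tail}
If an even cycle $C$ with $|C|\leq 2k$ has a tail of length $\ell$, then $|C|/2+\ell<k$.
\end{lemma}

\begin{proof}
Otherwise shorten the tail to length $k-|C|/2$. Following it to $C$ and then going halfway around $C$ in either direction gives two $k$-paths with the same ends.
\end{proof}

For $k$-friendship graphs, Kostochka \cite{Kos} proved a stronger form of the next lemma. We need it for weak $k$-friendship graphs, so we give a proof.

\begin{lemma}\label{circumference}
Every cycle of $G$ has length less than $2k$.
\end{lemma}

\begin{proof}
Suppose not. Let $Z$ be a shortest cycle among those of length at least $2k$, and put $N=|Z|$. Lemma~\ref{tail} gives $N\geq 2k+1$. By the choice of $Z$, that lemma applies to every even cycle shorter than $Z$.

Choose $j\in\{2,3\}$ with $j\equiv k \pmod 2$. Some two vertices $u,v$ at distance $j$ on $Z$ are non-adjacent. Otherwise, four consecutive vertices of $Z$ would span a $4$-cycle with a tail of length $N-4$, contrary to Lemma~\ref{tail}. Let $P$ be the $k$-path from $u$ to $v$.

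The vertices of $P$ on $Z$ divide $P$ into subpaths. Let $R_1,\dots,R_q$ be those subpaths that are not edges of $Z$. Let $A_i$ be a shortest arc of $Z$ between the ends of $R_i$, and let $r_i$ and $a_i$ be the lengths of $R_i$ and $A_i$. The cycle $D_i=R_i\cup A_i$ has length at most $k+N/2<N$, and it has a tail in $Z$ of length $N-a_i-1\geq k$. Therefore, $D_i$ is odd. Replacing every $R_i$ by $A_i$ turns $P$ into a $u$--$v$ walk $W$ on $Z$. The length of $W$ has the same parity as $k+q$.

\begin{claim}\label{short-walk}
The walk $W$ has length at most $k$.
\end{claim}

\begin{proof}
We must show that $\sum a_i\leq \sum r_i$, so we may assume that $a_1>r_1$. The cycle formed by $R_1$ and the arc complementary to $A_1$ has length $N-a_1+r_1<N$ and a tail of length $a_1-1$. By Lemma~\ref{tail} it is odd. As $D_1$ is also odd, $N$ is even. Thus each $R_i$ forms an odd cycle with both arcs between its ends. Moreover, $Z$ is bipartite, so the length of $W$ has the parity of $j$. Hence $q$ is even, and in particular $q\geq 2$.

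Fix $i\neq 1$. We distinguish two cases.

{\bf Case 1}: $R_1$ and $R_i$ have four distinct ends, which alternate on $Z$. These ends divide $Z$ into arcs of lengths $b_1,b_2,b_3,b_4$ in cyclic order, where we may assume $b_1+b_3\leq N/2$. The first and third arcs form an even cycle with $R_1$ and $R_i$. Its length is at most $N/2+k<N$, and it has a tail of length $\max\{b_2,b_4\}-1$. However,
\[
\frac{b_1+b_3+r_1+r_i}{2}+\max\{b_2,b_4\}-1\geq \frac N2>k,
\]
which contradicts Lemma~\ref{tail}.

{\bf Case 2}: The ends of $R_1$ and the ends of $R_i$ are joined by edge-disjoint arcs of $Z$, of lengths $b$ and $b'$ respectively. Replacing these arcs by $R_1$ and $R_i$ gives an even cycle $C$ with a tail of length $\max\{b,b'\}-1$. Again $|C|/2+\max\{b,b'\}-1\geq N/2$, so $C$ cannot be shorter than $Z$. This gives
\[
a_1+a_i\leq b+b'\leq r_1+r_i.
\]

The last inequality therefore holds for every $i\neq 1$. It implies $a_i<r_i$ for all such $i$. Together with the inequality for $i=2$, this proves the claim.
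\end{proof}

By Claim~\ref{short-walk}, the edges of $W$ form an arc $I$ of length at most $k$. As $N-j>k$, the distance between $u$ and $v$ in $I$ is $j$. So the length of $W$ has the parity of $j$, and $q$ is even. Also $q\neq 0$, as $j<k$.

The graph $P\cup I$ has at most $2k$ edges and meets $Z$ only in $I$. Each of its cycles meets $I$ and so has a tail in $Z$ of length at least $N-k-1\geq k$. Hence $P\cup I$ has no even cycle. It follows that no two of its cycles share an edge, so the arcs $A_i$ are edge-disjoint.

Relabel so that $A_1$ and $A_2$ are consecutive along $I$ and $|D_1|\geq |D_2|$. Let $B$ be the subarc of $I$ between them and let $b\geq 0$ be its length. The edges of $B$ are in $W$ but in no $A_i$, so they belong to $P$. Thus $r_1+r_2+b\leq k$ and $a_1+a_2+b\leq k$, which gives
\begin{equation}\label{two-cycles}
\frac{|D_1|+|D_2|}{2}+b\leq k.
\end{equation}

Let $x$ be the common vertex of $A_1$ and $B$. The number $g=|r_2-a_2|$ is odd and at most $|D_1|-2$. So some vertex of $D_1$ is joined to $x$ by arcs of $D_1$ of lengths $(|D_1|+g)/2$ and $(|D_1|-g)/2$. Continue the first of these along $B$ and the shorter of $R_2,A_2$. Continue the second along $B$ and the longer of $R_2,A_2$. We get two paths with the same ends, and the length of each is the left-hand side of (\ref{two-cycles}). At least $k$ vertices of $Z$ lie outside $A_1\cup B\cup A_2$, so both paths can be extended along $Z$ to length $k$; a contradiction.
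\end{proof}

From now on Lemma~\ref{tail} may be applied to every even cycle. Intersections of $(k+1)$-cycles in $k$-friendship graphs were already studied by Kotzig (see \cite{Bo1}). We need the following statement about all long cycles.

\begin{lemma}\label{intersect}
Any two long cycles of $G$ have at least two common vertices.
\end{lemma}

\begin{proof}
As $G$ is connected, a cycle that shares at most one vertex with a long cycle has a tail of length at least $k$. Therefore, every even cycle shares at least two vertices with every long cycle. Suppose that $Z_1$ and $Z_2$ are long cycles with at most one common vertex. Then both are odd.

{\bf Case 1}: $Z_1$ and $Z_2$ lie in different blocks. No cycle shares two vertices with both of them, so $G$ has no even cycle. Hence $Z_1$ is itself a block, and the only paths between two of its vertices are its arcs. Two vertices at distance two on $Z_1$ are joined by a $k$-path, so $|Z_1|=k+2\geq 6$. But then two vertices at distance three on $Z_1$ are joined only by paths of lengths $3$ and $k-1$; a contradiction.

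{\bf Case 2}: $Z_1$ and $Z_2$ lie in the same block. Then there are two disjoint paths from $Z_1$ to $Z_2$, each meeting each cycle only once. If the cycles have a common vertex, it is one of these paths. Let $c$ be the total length of the two paths. Their ends divide $Z_1$ into arcs of lengths $a,a'$ and $Z_2$ into arcs of lengths $b,b'$. As $Z_1$ is odd, we may assume that $a+b+c$ is even. We get an even cycle of length $a+b+c$ with a tail of length $\max\{a',b'\}-1$. However,
\[
\frac{a+b+c}{2}+\max\{a',b'\}-1\geq \frac{|Z_1|+|Z_2|}{2}-1\geq k,
\]
which contradicts Lemma~\ref{tail}.
\end{proof}

\section{Counting edges at the ends of longest paths}\label{counting section}

In this section we prove Theorems~\ref{weak} and~\ref{main}. Let $k\geq 4$, and let $H$ be a subgraph of a weak $k$-friendship graph such that $H$ contains a $k$-path. Let $m=k+s$ be the length of a longest path in $H$. Let $\mathcal{P}$ be the collection of all $m$-paths of $H$, where a path and its reversal $P^{-1}$ are counted as different members.

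Fix $P=p_0p_1\cdots p_m$ in $\mathcal{P}$. All neighbors of $p_m$ in $H$ lie on $P$. We call an index $i\leq m-2$ a \emph{pivot} of $P$ if $p_ip_m$ is an edge of $H$. Thus $P$ has exactly $d_H(p_m)-1$ pivots. Let $\lambda(P)$ be the number of pivots $i$ with $1\leq i\leq s$. Note that for such a pivot the cycle $p_ip_{i+1}\cdots p_mp_i$ is long.

Our first lemma shows that the average of $\lambda$ over $\mathcal{P}$ is at most one.

\begin{lemma}\label{upper}
Every $P\in\mathcal{P}$ satisfies $\lambda(P)+\lambda(P^{-1})\leq 2$.
\end{lemma}

\begin{proof}
Otherwise two of the pivots counted on the left, say $a$ and $b$, have the same parity. Up to reversing $P$ there are two cases.

{\bf Case 1}: Both are pivots of $P$, and $a<b$. The even cycle $p_a\cdots p_bp_mp_a$ has the tail $p_b\cdots p_{m-1}$, of length $m-b-1\geq k-1$. This contradicts Lemma~\ref{tail}.

{\bf Case 2}: $a$ is a pivot of $P$ and $b$ is a pivot of $P^{-1}$. The cycles $p_a\cdots p_mp_a$ and $p_0\cdots p_{m-b}p_0$ are long, so $a<m-b$ by Lemma~\ref{intersect}. Therefore,
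\[
p_0p_1\cdots p_a\,p_mp_{m-1}\cdots p_{m-b}\,p_0
\]
is an even cycle of length $a+b+2$, and $p_a\cdots p_{m-b-1}$ is a tail of it. We have
\[
\frac{a+b+2}{2}+(m-a-b-1)=m-\frac{a+b}{2}\geq m-s=k,
\]
which again contradicts Lemma~\ref{tail}.
\end{proof}

To bound the average of $\lambda$ from below, we partition $\mathcal{P}$ into \emph{classes}. Two paths are in the same class if they have the same initial segment $p_0p_1\cdots p_{s+1}$. A member of a given class is determined by its last vertex, because deleting its first $s$ edges leaves a $k$-path from $p_s$ to that vertex.

\begin{lemma}\label{lower}
Let $\mathcal{Q}$ be a class with $f$ members. There are at most $2f-1$ pairs $(P,i)$ such that $P\in\mathcal{Q}$, $i$ is a pivot of $P$, and $i\notin\{1,\dots,s\}$.
\end{lemma}

\begin{proof}
If $0$ is a pivot of $P\in\mathcal{Q}$, then $p_{s+1}\cdots p_mp_0$ is a $k$-path whose ends depend only on $\mathcal{Q}$. So there is at most one pair with $i=0$.

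It remains to count the pairs with $i\geq s+1$. Define a rooted tree $T$ whose nodes are the initial segments of length at least $s+1$ of the members of $\mathcal{Q}$. The root is the common segment of length $s+1$, and the parent of any other node is obtained by deleting its last vertex. The tree $T$ has $f$ leaves. If $c_1,c_2,\dots$ are the numbers of children of the nodes with at least two children, then $\sum_j(c_j-1)=f-1$. Therefore, the number of nodes that have a sibling is
\[
\sum_j c_j\leq 2\sum_j (c_j-1)=2(f-1).
\]
We will map our pairs injectively to these nodes.

Given $(P,i)$ with $i\geq s+1$, consider the rotated path
\[
P^{(i)}=p_0p_1\cdots p_i\,p_mp_{m-1}\cdots p_{i+1}.
\]
It belongs to $\mathcal{Q}$. Hence the node $p_0\cdots p_ip_{i+1}$ has the sibling $p_0\cdots p_ip_m$. We map $(P,i)$ to the node $p_0\cdots p_ip_{i+1}$.

Suppose that $(P,i)$ and $(Q,i')$ have the same image. Then $i=i'$, and $P^{(i)}$ and $Q^{(i)}$ are members of $\mathcal{Q}$ with the same last vertex $p_{i+1}$. So $P^{(i)}=Q^{(i)}$. Reversing the part after $p_i$ once more gives $P=Q$.
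\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
Suppose that $H$ has minimum degree at least four. Then every member of $\mathcal{P}$ has at least three pivots. By Lemma~\ref{lower}, a class $\mathcal{Q}$ with $f$ members satisfies
\[
\sum_{P\in\mathcal{Q}}\lambda(P)\geq 3f-(2f-1)>f.
\]
Summing over all classes and applying Lemma~\ref{upper}, we get
\[
|\mathcal{P}|<\sum_{P\in\mathcal{P}}\lambda(P)=\frac12\sum_{P\in\mathcal{P}}\left(\lambda(P)+\lambda(P^{-1})\right)\leq |\mathcal{P}|,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $k=3$ is contained in Theorem~\ref{kostochka}. For $k\geq 4$, a $k$-friendship graph has a vertex of degree at most three by Theorem~\ref{weak}. As all degrees are even, this vertex has degree two.
\end{proof}

\section{Graphs with no adjacent branch vertices}\label{subdivision section}

Now we turn to Theorem~\ref{subdivided}. By Theorem~\ref{kostochka} we may assume $k\geq 4$. Throughout this section we suppose that $G$ is a $k$-friendship graph with no two adjacent branch vertices. Thus every branch vertex has even degree at least four, and all of its neighbors have degree two.

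We write $P(u,v)$ for the $k$-path from $u$ to $v$. If $Q$ is a path, then $gQ$ and $Qg$ denote the paths obtained by adding the vertex $g$ at the beginning and at the end of $Q$, respectively. We will repeatedly use the fact that a path contains both edges at each of its interior vertices of degree two.

A \emph{lollipop} is a subgraph with exactly $k+1$ edges that consists of a cycle and a tail of length at least two. The end of the tail on the cycle is the \emph{junction}, and the other end is the \emph{free end}. We first show that there are many lollipops.

\begin{lemma}\label{exists}
For every branch vertex $y$ and every neighbor $w$ of $y$, there is a lollipop with junction $y$ whose cycle contains the edge $yw$.
\end{lemma}

\begin{proof}
Put $L=k+1$. Let $Z_1$ be the $L$-cycle containing $yw$, and let $Z_2$ be another $L$-cycle through $y$. These cycles are edge-disjoint, so their common vertices are branch vertices. By Lemma~\ref{intersect} they have a common vertex other than $y$. Follow $Z_1$ from $y$ through $w$ to the first such vertex $y'$. Call this path $R$ and let $r\geq 2$ be its length. Let $a\geq a'$ be the lengths of the two $y$--$y'$ arcs of $Z_2$.

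If $a-r\geq 2$, then $R$ and the arc of length $a'$ form a cycle of length $L-(a-r)$. Adding the first $a-r$ edges of the other arc, starting from $y$, gives the desired lollipop. So suppose that $r\geq a-1$.

{\bf Case 1}: $L$ is odd. Then $a$ and $a'$ have different parities. Let $b$ be the one with the parity of $r$. As $r\geq a-1$, we have $b\leq r$. The path $R$ and the arc of length $b$ form an even cycle with a tail of length $L-b-1$. Since $(r+b)/2+L-b-1\geq k$, this contradicts Lemma~\ref{tail}.

{\bf Case 2}: $L$ is even. The path $R-y'$ is a tail of $Z_2$, so $r<L/2$ by Lemma~\ref{tail}. Therefore $r=L/2-1$ and $a=a'=L/2$. Start at the neighbor of $y'$ on $R$, follow $R$ back to $y$, take either arc of $Z_2$ to $y'$, and finish with the edge of $Z_1$ at $y'$ that is not in $R$. The last vertex has degree two, so it lies on neither $Z_2$ nor $R$. We get two paths with the same ends and of length $(r-1)+L/2+1=k$; a contradiction.
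\end{proof}

The next lemma describes $G$ near the free end and the junction of a lollipop.

\begin{lemma}\label{structure}
Let $\Lambda$ be a lollipop with junction $y$, and let $v,t,x$ be the first three vertices of its tail, starting from the free end. Let $ywz$ be either of the two arcs of length two from $y$ on the cycle of $\Lambda$. Then the following properties hold:
\begin{enumerate}
\item The vertices $v$ and $t$ have degree two, and $x$ is a branch vertex different from $y$.
\item The path $P(t,y)$ has second vertex $x$ and avoids $w$.
\item The path $P(t,z)$ contains $x$, but not as its second vertex.
\item The vertex $z$ has degree two.
\end{enumerate}
\end{lemma}

\begin{proof}
The junction $y$ is a branch vertex, so its two neighbors $w,w'$ on the cycle have degree two. Either of them can lie on $P(t,y)$ only as the vertex preceding $y$. Thus $P(t,y)$ avoids at least one of them. We first treat a choice of $w$ that $P(t,y)$ avoids.

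Let $Q$ be the $(k-1)$-path from $t$ to $w$ obtained from $\Lambda$ by deleting the vertex $v$ and the edge $yw$. Its last edge is $zw$. No neighbor $g\neq x$ of $t$ lies on $Q$. Indeed, either $g=v$, or $t$ is a branch vertex, in which case $g$ has degree two and is not in $\Lambda$. Therefore,
\begin{equation}\label{extensions}
P(g,w)=gQ \qquad\text{for every neighbor $g\neq x$ of $t$.}
\end{equation}

Deleting $t$ from a $(k+1)$-path from $t$ to $w$ leaves a $k$-path that avoids $t$. By (\ref{extensions}), this $k$-path starts at $x$. So the only possible $(k+1)$-path from $t$ to $w$ is $tP(x,w)$, and we conclude that
\begin{equation}\label{unique-long}
P(t,y)w=tP(x,w).
\end{equation}
This shows that the second vertex of $P(t,y)$ is $x$, that $x\neq y$, and that $P(x,w)$ avoids $t$.

Put $R=P(t,z)$. If $R$ avoided $w$, then $Rw$ would be a $(k+1)$-path from $t$ to $w$ different from the one in (\ref{unique-long}). So $R$ contains $w$, and therefore ends with $ywz$.

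Every neighbor $g$ of $t$ lies on $R-z$. Otherwise $g(R-z)$ would be a $k$-path from $g$ to $w$ that contains $t$ and has last edge $yw$. This is impossible for $g=x$ by (\ref{unique-long}), and for $g\neq x$ by (\ref{extensions}). It follows that every neighbor of $t$ other than the second vertex of $R$ is a branch vertex. In particular, $t$ has a neighbor that is a branch vertex, so $t$ has degree two.

\begin{claim}\label{free-end}
The free end $v$ has degree two.
\end{claim}

\begin{proof}
Suppose that $v$ is a branch vertex. Every neighbor $g\neq t$ of $v$ has degree two and is not in $\Lambda$. Hence $P(g,z)=gv(Q-w)$, and this path avoids $w$. To get a contradiction it is enough to find, for one such $g$, a $k$-path from $g$ to $z$ that contains $w$.

If $v$ is the second vertex of $R$, choose a neighbor $g$ of $v$ other than the first and third vertices of $R$. Then $g$ is not on $R$, and $g(R-t)$ is such a path. Otherwise, let $g\neq t$ be the vertex preceding $v$ on $R$. Follow $R$ backwards from $g$ to $t$, take the edge $tv$, and follow $R$ from $v$ to $z$. Again this is such a path.
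\end{proof}

By Claim~\ref{free-end}, the second vertex of $R$ is $v$, and so $x$ is a branch vertex. This proves the first three properties for our choice of $w$.

Next suppose that $P(t,y)$ contains $w'$. Its second vertex is $x$, so it avoids the vertex $v$ of degree two. Then $v(P(t,y)-y)$ is a $k$-path from $v$ to $w'$ that avoids $y$. Deleting the edge $yw'$ from $\Lambda$ gives a $k$-path from $v$ to $w'$ that contains $y$; a contradiction. Thus $P(t,y)$ avoids both $w$ and $w'$, and the first three properties hold for both arcs.

Finally, $R$ visits $t,v,\dots,x,\dots,y,w,z$ in this order. Adding the edge $tx$ to $R$ gives a lollipop with junction $x$ and free end $z$. We have proved the first property for all lollipops, so $z$ has degree two.
\end{proof}

We finish with a parity argument in the style of Thomason \cite{Th}.

\begin{proof}[Proof of Theorem~\ref{subdivided}]
As $G$ is not $C_{k+1}$, it has a branch vertex. By Lemma~\ref{exists} and the fourth property in Lemma~\ref{structure}, the second and third vertices of any path starting at a branch vertex both have degree two.

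Fix a lollipop $\Lambda$, and let $v,t,x,y,w,z$ be as in Lemma~\ref{structure}. Let $h$ be the neighbor of $x$ on the tail in the direction of $y$, and let $X$ be the set of all other neighbors of $x$. The degree of $x$ is even, so $|X|$ is odd.

For $g\in X$, let $g'$ be the neighbor of $g$ other than $x$. Both $g$ and $g'$ have degree two. In $\Lambda-\{v,t\}$ every vertex except $x$ is incident with at least two edges, and the only edge at $x$ is $xh$. So neither $g$ nor $g'$ lies in $\Lambda-\{v,t\}$. Replacing $v,t$ by $g',g$ therefore gives a lollipop. Applying Lemma~\ref{structure} to it, we get that
\begin{equation}\label{contains-x}
P(g,z) \text{ contains $x$, but not as its second vertex.}
\end{equation}
We also get $P(g,y)=gS_g$, where $S_g$ is a $(k-1)$-path from $x$ to $y$ that avoids $w$.

A path from $x$ to $y$ contains only one neighbor of $x$. As $x$ has at least four neighbors, two different $(k-1)$-paths from $x$ to $y$ could be extended by the same neighbor of $x$, which is impossible. So all the paths $S_g$ are equal to one path $S$. This path avoids $X$, so its second vertex is $h$. It avoids $w$, and therefore also the vertex $z$ of degree two. Hence
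\begin{equation}\label{avoids-x}
P(h,z)=(S-x)wz, \text{ and this path avoids $x$.}
\end{equation}

For $g\in X$, let $g^*$ be the vertex preceding $x$ on $P(g,z)$. By (\ref{contains-x}), this vertex exists and is different from $g$. Follow $P(g,z)$ backwards from $g^*$ to $g$, take the edge $gx$, and follow $P(g,z)$ from $x$ to $z$. The result is the path $P(g^*,z)$. It contains $x$, so $g^*\neq h$ by (\ref{avoids-x}). Thus $g^*\in X$, and the construction shows that $(g^*)^*=g$. So $X$ is partitioned into the pairs $\{g,g^*\}$, although $|X|$ is odd; a contradiction.
\end{proof}

\section{Connection to uniquely cycle-saturated graphs}\label{saturation section}

A graph is \emph{uniquely $C_t$-saturated} if it contains no cycle of length $t$ and the addition of any missing edge creates exactly one. Complete graphs on fewer than $t$ vertices have this property vacuously, so we call such a graph \emph{nontrivial} if it has at least $t$ vertices.

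For $t=3$ the nontrivial examples are the stars and the Moore graphs of diameter two. Cooper, Lenz, LeSaulnier, Wenger and West \cite{CLLWW} determined the examples for $t=4$. Wenger and West \cite{WW} showed that the nontrivial examples for $t=5$ are $2$-friendship graphs. They also proved that there are none for $t=6$ and $t=7$, and only finitely many for each $t\geq 6$.

\begin{conj}[Wenger, West, \cite{WW}]\label{wenger-west}
For $t\geq 6$ there is no nontrivial uniquely $C_t$-saturated graph.
\end{conj}

In a uniquely $C_t$-saturated graph, two non-adjacent vertices are joined by exactly one $(t-1)$-path, and two adjacent vertices are joined by none. A nontrivial one is therefore a weak $(t-1)$-friendship graph, and Theorem~\ref{weak} gives the following corollary.

\begin{cor}
For $t\geq 5$, every nontrivial uniquely $C_t$-saturated graph has a vertex of degree at most three. In particular, Conjecture~\ref{wenger-west} holds for graphs of minimum degree at least four.
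\end{cor}

The Hoffman--Singleton graph is $7$-regular and uniquely $C_3$-saturated. So the corollary does not extend to $t=3$, and Theorem~\ref{weak} does not extend to $k=2$.

\end{document}
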